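\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\e{\varepsilon}
\def\o{\omega}
\def\O{\Omega}
\def\L{\Lambda}
\def\D{\Delta}
\def\EE{\mathcal E}
\def\LL{\mathcal L}
\def\PP{\boldsymbol P}
\def\sm{\setminus}
\def\es{\emptyset}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Translation-invariant hyperedge potentials for point processes without decay conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a specification for marked point processes in $\R^d$ is generated by a summable hyperedge potential. Jahnel and K\"ulske constructed such potentials for uniformly log-quasilocal specifications. To keep translation invariance they needed the condition $\sum_n n^d\kappa(n)<\infty$ on the modulus of quasilocality and a bound on the density of points.

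We prove that $\kappa(n)\to0$ suffices and that no density bound is needed. When neither uniformity nor invariance is required, we show that a representation exists if and only if the one-point energy is a difference of two lower semicontinuous functions. Finally, every stationary Gibbs point process of finite intensity has a translation-invariant representation on a set of full measure, whether or not it is quasilocal.
\end{abstract}

\maketitle

\section{Introduction}
In classical statistical mechanics the energy of a system of point particles is a sum of contributions of finite groups of particles, each depending on its group alone. Many models of stochastic geometry are not naturally of this form. Whether two points are Delaunay neighbours, for example, depends on the points around them. The hyperedge potentials of Dereudre, Drouilhet and Georgii \cite{DDG} cover such models by letting the contribution of a finite set depend on the configuration in a bounded region, its horizon. This paper is about the inverse problem of finding a summable hyperedge potential for a given specification.

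On the lattice the problem is classical. Kozlov \cite{Ko74} showed that a positive quasilocal specification has a norm-summable potential, which can be taken translation invariant under a decay condition. Without a decay condition, Sullivan \cite{Su} obtained an invariant potential with a weaker kind of summability. Barbieri, G\'omez, Marcus, Meyerovitch and Taati \cite{BGMMT} proved that invariance and norm-summability cannot in general be had together.

In the continuum, the vacuum potential was constructed in \cite{Ko76}. The strongest results on absolute summability that we know of are those of Jahnel and K\"ulske \cite{JK}. Their Theorem~3.8 gives an absolutely-summable hyperedge potential, which is not translation invariant, for every vacuum uniformly log-quasilocal specification. Their Theorem~3.10 gives an invariant one on configurations of bounded density, provided that the modulus of quasilocality satisfies $\sum_n n^d\kappa(n)<\infty$.

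Our main result, Theorem~\ref{thm:inv}, removes both the decay condition and the density bound. Theorem~\ref{thm:iff} replaces the uniformity assumption of \cite[Theorem 3.8]{JK} by a necessary and sufficient condition, which holds in particular under pointwise quasilocality. Theorem~\ref{thm:as} shows that no locality assumption is needed for an invariant representation, if a null set may be discarded.

The main result does not contradict \cite{BGMMT}. In the Hamiltonian of \cite{DDG} for a volume $\L$, a hyperedge is counted only if its value can be changed from within $\L$. We split the energy into scales by averaging over boxes, as Sullivan did, and then cut the energy of each scale into small quanta carried by different hyperedges. A change in $\L$ switches few of these quanta, although many of them have $\L$ in their horizon.

\medskip
Section~\ref{sec:setup} fixes the setting. In Section~\ref{sec:results} we discuss the notion of representation, where the formula in \cite{JK} needs a correction, and state the theorems. Section~\ref{sec:ex} presents two models which show the limits of such results. All proofs are in Section~\ref{sec:proofs}.

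\section{Gibbs point processes}\label{sec:setup}
\subsection{Setup}
Let $d\ge1$ and let $E$ be a Polish space of marks. A \emph{configuration} is a set $\o\subset\R^d\times E$ whose points have distinct positions, finitely many in each bounded set. The counting variables make the set $\O$ of configurations a standard Borel space. Distances, diameters, orderings and statements such as $x\in\L$ refer to positions. We write $\L\Subset\R^d$ for bounded Borel sets, $\o_\L$ for the part of $\o$ in $\L$, $B_r(x)$ for closed euclidean balls, and $B_r=B_r(0)$. In the \emph{local topology}, the sets $\{\o':\o'_{B_n}=\o_{B_n}\}$ form a neighbourhood basis at $\o$.

For a function $F$ of configurations and $x\in\o$ put $D_xF(\o)=F(\o)-F(\o\sm x)$. If $F(\es)=0$, then for finite $\xi$ M\"obius inversion gives
\[
F(\xi)=\sum_{\es\ne\eta\subset\xi}\hat F(\eta),\qquad\text{where }\hat F(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\sm\xi|}F(\xi).
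\]

\subsection{Pre-modifications and their energies}
A \emph{domain} is a measurable set $\O^*\subset\O$ which is stable under the deletion of finitely many points. A \emph{$\L$-variant} of $\o$ is a configuration in the domain which agrees with $\o$ outside $\L$. The following notion is taken from \cite{JK}.

\begin{defn}[Pre-modification]
An \emph{$\O^*$-pre-modification} is a family of measurable functions $\rho_\L:\O^*\to[0,\infty)$, $\L\Subset\R^d$, such that $\rho_\D(\o)\rho_\L(\o')=\rho_\L(\o)\rho_\D(\o')$ whenever $\L\subset\D$ and $\o'$ is a $\L$-variant of $\o$. It is \emph{positive} if always $\rho_\L(\o)>0$, and \emph{vacuum positive} if always $\rho_\L(\o_{\L^c})>0$.
\end{defn}

For positive $\rho$ put $H_\L(\o)=\log\rho_\L(\o_{\L^c})-\log\rho_\L(\o)$. The defining identity becomes
\begin{equation}\label{cocycle}
H_\D(\o)=H_\L(\o)+H_\D(\o_{\L^c}),\qquad\L\subset\D.
\end{equation}
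The \emph{one-point energy} of $x\in\o$ is $h(x,\o)=H_\L(\o)$, for any $\L$ with $\o_\L=\{x\}$. It is well defined by \eqref{cocycle}, and measurable because $\L$ can be taken from a countable family. Deleting the points of $\o_\L$ one at a time expresses $H_\L(\o)$ as a sum of one-point energies. The energy of a finite $\xi\in\O^*$ is $U(\xi)=H_\L(\xi)$, for any $\L\supset\xi$. Thus $U(\es)=0$ and $D_xU(\xi)=h(x,\xi)$, and $\hat U$ is the \emph{vacuum potential}.

Let $\PP$ be a Poisson point process with intensity measure $\mu$, and set $\rho_\L=0$ off $\O^*$. If the measures $\rho_\L(\zeta\cup\o_{\L^c})\PP_\L(d\zeta)$ have mass one, a probability measure on $\O^*$ which has them as conditional distributions is a \emph{Gibbs point process} for $\rho$. Hard cores can be absorbed in the domain. Indeed, if $\rho$ is vacuum positive and $\L\subset\D$, then $\rho_\D(\o)>0$ implies $\rho_\L(\o)>0$ and $\rho_\D(\o_{\L^c})>0$. Hence $\{\o:\rho_{B_n}(\o)>0\text{ for all }n\}$ is a domain on which $\rho$ is positive, and it carries all Gibbs point processes.

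A function of points, sets and configurations is \emph{translation invariant} if its value, and its domain of definition, are preserved when all arguments are shifted together. For stationary processes we take $\mu=\Leb\otimes\nu$ with a probability measure $\nu$ on $E$. By the Mecke formula, a Gibbs point process $P$ for a vacuum positive $\rho$ satisfies the Georgii--Nguyen--Zessin equation \cite{NZ}
\begin{equation}\label{GNZ}
\int P(d\o)\sum_{x\in\o}f(x,\o\sm x)=\int P(d\o)\int\mu(dx)\,\lambda(x,\o)f(x,\o),\qquad f\ge0.
\end{equation}
Here the \emph{Papangelou intensity} is $\lambda(x,\o)=\rho_{\{x\}}(\o\cup x)/\rho_{\{x\}}(\o)$.

\section{Hyperedge potentials and the representation theorems}\label{sec:results}
\subsection{Hyperedge potentials}
As in \cite{DDG}, we extend potentials by zero outside their hypergraph structure.

\begin{defn}[Hyperedge potential]
A \emph{potential} is a measurable real function $\Phi(\eta,\o)$ of a nonempty finite configuration $\eta$ and of $\o\in\O^*$, which vanishes unless $\eta\subset\o$ and has the following property. For each $(\eta,\o)$ there is a \emph{horizon} $\D\Subset\R^d$ such that $\Phi(\eta,\o')=\Phi(\eta,\o)$ whenever $\o'_\D=\o_\D$. It has \emph{uniform finite horizon} if $\D$ can be chosen as a function of the positions of $\eta$.
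\end{defn}

Let $\EE_\L(\o)$ be the set of those $\eta$ for which $\Phi(\eta,\cdot)$ is not constant on the $\L$-variants of $\o$. The Hamiltonian of \cite{DDG} is the sum of $\Phi(\eta,\o)$ over this set.

\begin{defn}[Summability]
A potential $\Phi$ is called
\begin{enumerate}
\item \emph{absolutely summable} if $\sum_{\eta\cap\L\ne\es}|\Phi(\eta,\o)|<\infty$,
\item \emph{variation summable} if $\sum_{\eta}|\Phi(\eta,\o)-\Phi(\eta,\o_{\L^c})|<\infty$,
\item \emph{strongly summable} if $\|\Phi\|_{\L,\o}:=\sum_{\eta\in\EE_\L(\o)}|\Phi(\eta,\o)|<\infty$,
\end{enumerate}
in each case for all $\L\Subset\R^d$ and $\o\in\O^*$.
\end{defn}

The first notion is that of \cite{JK}, and the name of the second is borrowed from \cite{BGMMT}. The second sum contains the first, and it is at most $\|\Phi\|_{\L,\o}+\|\Phi\|_{\L,\o_{\L^c}}$. So each property implies the preceding one.

\begin{defn}[Potential representation]\label{def:rep}
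A variation-summable potential \emph{represents} a positive pre-modification $\rho$ if $H_\L(\o)=\sum_\eta[\Phi(\eta,\o)-\Phi(\eta,\o_{\L^c})]$ for all $\L\Subset\R^d$ and $\o\in\O^*$.
\end{defn}

Deleting points one at a time, we see that $\Phi$ is variation summable and represents $\rho$ if and only if
\begin{equation}\label{onepoint}
h(x,\o)=\sum_\eta D_x\Phi(\eta,\o),\quad\text{with absolute convergence,}
\end{equation}
for all $x\in\o\in\O^*$. For a strongly summable potential, representation is equivalent to the Gibbsian form of \cite{DDG},
\begin{equation}\label{gibbs}
\rho_\L(\o)=Z_\L(\o_{\L^c})^{-1}\exp\Big(-\sum_{\eta\in\EE_\L(\o)}\Phi(\eta,\o)\Big).
\end{equation}
In \cite[Definition 3.4]{JK} the sum in \eqref{gibbs} runs only over the hyperedges which meet $\L$. This omits the response of the other hyperedges to changes in $\L$, and it leaves no freedom in the choice of the potential.

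\begin{prop}\label{prop:rigid}
Let $\rho$ be positive on a domain containing all finite configurations. If an absolutely-summable potential satisfies \eqref{gibbs} with $\EE_\L(\o)$ replaced by $\{\eta:\eta\cap\L\ne\es\}$, then $\Phi(\eta,\o)=\hat U(\eta)$ for all $\eta\subset\o$.
\end{prop}

The vacuum potential can fail to be absolutely summable even under exponential decay, see Proposition~\ref{prop:parity}. We therefore read the theorems of \cite{JK} with \eqref{gibbs} as the meaning of representation.

\subsection{Representation via translation-invariant potentials}
In this subsection the domain contains all finite configurations. For an invariant domain that is closed under restriction and gluing, as in \cite{JK}, this only means discarding marks which never occur. Put
\[
\kappa(r)=\sup_{x\in\o\in\O^*}|h(x,\o)-h(x,\o_{B_r(x)})|.
\]

\begin{thm}\label{thm:inv}
Let $\rho$ be a positive translation-invariant pre-modification on a domain containing all finite configurations. If $\kappa(r)\to0$ as $r\to\infty$, then $\rho$ is represented by a translation-invariant potential with uniform finite horizon which is defined and strongly summable on all of $\O$.
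\end{thm}

The hypothesis holds as soon as $\rho_{\{0\}}$ is \emph{vacuum uniformly log-quasilocal}, which means that $\log\rho_{\{0\}}(\o_\D)\to\log\rho_{\{0\}}(\o)$ uniformly in $\o$ as $\D\uparrow\R^d$. For invariant $\rho$ it is thus implied by the hypothesis of either of the two theorems of \cite{JK}.

\subsection{Representation without uniformity}
It is pointed out in \cite{JK} that the proof of their Theorem~3.8 does not readily extend to non-uniform convergence. The next result gives the exact condition. Semicontinuity refers to the variable $\o$ and the local topology.

\begin{thm}\label{thm:iff}
For a positive $\O^*$-pre-modification $\rho$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\rho$ is represented by a variation-summable potential.
\item[(ii)] $\rho$ is represented by a strongly summable potential whose horizon depends only on the positions and marks of the hyperedge.
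\item[(iii)] $h=u-v$ for two real-valued, measurable, lower semicontinuous functions $u,v$ on the set $\{(x,\o):x\in\o\in\O^*\}$.
\end{enumerate}
\end{thm}

For finite $E$, the horizon in (ii) is a uniform finite horizon. Condition (iii) is modelled on Sierpi\'nski's description of the sums of absolutely convergent series of continuous functions \cite{Si}.

\begin{cor}\label{cor}
The statements of Theorem~\ref{thm:iff} hold in each of the following cases.
\begin{enumerate}
\item Every $\rho_{\{x\}}$ is continuous on $\O^*$ in the local topology.
\item $\O^*$ contains all finite configurations and is a countable union of sets on each of which $h(x,\o_{B_r})\to h(x,\o)$, uniformly in $\o$ and locally uniformly in $x$.
\end{enumerate}
\end{cor}

The second case is meant for long-range interactions on tempered configurations.

\subsection{Representation on a set of full measure}
Our last theorem makes no locality assumption.

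\begin{thm}\label{thm:as}
Let $P$ be a stationary point process of finite intensity which satisfies \eqref{GNZ} with a translation-invariant $\lambda$. Then there is a translation-invariant potential with uniform finite horizon, supported on hyperedges of two points, such that for $P$-almost all $\o$ and all $x\in\o$,
\[
-\log\lambda(x,\o\sm x)=\sum_\eta D_x\Phi(\eta,\o),\quad\text{with absolute convergence.}
\]
In particular, if $P$ is a Gibbs point process for a vacuum positive translation-invariant $\rho$, then $\Phi$ is variation summable and represents $\rho$ on a translation-invariant domain of full $P$-measure.
\end{thm}

The closest earlier result that we know of concerns the joint measures of quenched lattice systems \cite{Ku}. There a martingale argument gives an almost surely absolutely convergent potential without continuity assumptions, and translation invariance is obtained under a decay condition on correlations.

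\section{Potentials for a parity model and a cluster model}\label{sec:ex}
Both models are given by a translation-invariant energy $U$ for which
\[
H_\L(\o)=\lim_{\D\uparrow\R^d}[U(\o_\D)-U(\o_{\D\sm\L})]
\]
exists and is bounded on $\O$. Then \eqref{cocycle} holds, and normalizing $e^{-H_\L}$ with respect to a stationary Poisson point process gives a positive translation-invariant $\O$-pre-modification $\rho$.

\subsection{A parity model}
Take no marks, and let
\[
U(\xi)=\sum_{k\ge1}2^{-k}\Leb\{z:|\xi\cap B_k(z)|\text{ is odd}\}.
\]

\begin{prop}\label{prop:parity}
Every $\rho_\L$ is vacuum uniformly log-quasilocal with an exponential rate, but the vacuum potential is not absolutely summable, even on configurations of bounded density.
\end{prop}

\subsection{A cluster model}
Let $E=\N_0$. Join points at distance at most $1$ and call the connected components \emph{clusters}. If $g_k(C)$ is the number of points with mark $k$ in a cluster $C$, put
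\[
f(C)=\one\{g_0(C)\ge1\}\sum_{k\ge1}2^{-k}\one\{g_k(C)\text{ is odd and less than }4^k\}.
\]
Let $U(\xi)$ be the sum of $f$ over the clusters of $\xi$.

\begin{prop}\label{prop:cluster}
This model is vacuum quasilocal, that is, $\rho_\L(\o_\D)\to\rho_\L(\o)$ as $\D\uparrow\R^d$ for all $\L$ and $\o$. No variation-summable potential represents it on $\O$.
\end{prop}

Vacuum quasilocality is the assumption under which the vacuum potential is constructed in \cite{JK}. The proposition shows that it cannot replace the uniform convergence in Theorem~\ref{thm:inv}, even if invariance of the potential is given up.

\section{Proofs}\label{sec:proofs}
\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Evaluating the assumed formula at $\o_{\L^c}$ gives $Z_\L(\o_{\L^c})^{-1}=\rho_\L(\o_{\L^c})$. Hence $\sum_{\eta\cap\L\ne\es}\Phi(\eta,\o)=H_\L(\o)$. Let $\o$ be finite and $\xi\subset\o$. Take for $\L$ first the positions of $\o$ and then those of $\o\sm\xi$, and subtract. This gives $\sum_{\eta\subset\xi}\Phi(\eta,\o)=U(\xi)$, so $\Phi(\eta,\o)=\hat U(\eta)$. The finite horizon extends this to infinite $\o$.
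\end{proof}

For Theorem~\ref{thm:inv} we need a stable way of dividing a number among labels. Let $\LL$ be a set of $J\ge1$ elements of a totally ordered set and let $a>0$. Let $q$ be the integer power of $2$ with $Jq\le a<2Jq$. Give each element the value $q$. Then raise the values to $2q$ one after another, in increasing order, until the total is $a$; the last one may be raised only partly. Call the resulting function $f_{a,\LL}$, and put $f_{-a,\LL}=-f_{a,\LL}$ and $f_{0,\LL}=0$. Note that $|f_{a,\LL}|\le2|a|/J$.

\begin{lem}\label{lem:fill}
There is an absolute constant $c$ with the following property. For $a\ne0$ and $\theta\ge1/J$ there is a set $\mathcal B\subset\LL$ with $\sum_{\mathcal B}|f_{a,\LL}|\le c\theta|a|$ such that $f_{a',\LL'}=f_{a,\LL}$ on $(\LL\cap\LL')\sm\mathcal B$, whenever $|a'-a|\le\theta|a|$ and $|\LL\triangle\LL'|\le\theta J$.
\end{lem}

\begin{proof}
We may assume $a>0$, and also $\theta\le1/10$, since otherwise $\mathcal B=\LL$ will do. The $i$-th element has the value $2^j$ whenever
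\[
2^{j-1}(J+i)\le a\le2^j(J+i-1).
\]
Indeed, if $a<2^jJ$, then $q=2^{j-1}$ and the element is fully raised. Otherwise $q=2^j$ and it is not raised.

Put $t_i=\log_2(a/(J+i))$. If the same element has rank $i'$ in $\LL'$ and $J'=|\LL'|$, then $|J'+i'-J-i|\le2\theta J$. So $\log_2(a'/(J'+i'))$ and $\log_2(a'/(J'+i'-1))$ are within $10\theta$ of $t_i$. Unless $t_i$ is within $10\theta$ of an integer, the value is therefore $2^{\lceil t_i\rceil}$ for all admissible $(a',\LL')$, including $(a,\LL)$. The $t_i$ lie in an interval of length $1$ and are at least $1/(2J)$ apart. Hence the number of exceptional $i$ is at most a constant times $\theta J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
We write $c$ for constants depending only on $d$, and $C_k$ for constants depending only on $d$ and $k$. The construction uses a null sequence $0<\e_k\le3^{-d}/16$, which is fixed at the end of Step~5 in terms of these constants. The length scales depend on this sequence, but the constants depend on neither. Points are ordered lexicographically, and so are sets of equal size, viewed as increasing tuples.

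\medskip
{\bf Step 1: Decomposition into scales.} We average over boxes as in \cite{Su,BGMMT}, but with signed weights of de la Vall\'ee Poussin type. For $L>0$ let $m_L$ be the signed measure on closed boxes $S\subset\R^d$ given by the $d$-fold product of
\[
\frac1L\int_\R\big(\delta_{[t,t+2L]}-\delta_{[t,t+L]}\big)\,dt.
\]
These boxes have diameter at most $2dL$, and $|m_L|(S\ni x)=3^d$. If a nonempty finite $\eta$ has width $w_i$ in direction $i$, then
\[
a_L(\eta):=m_L(S\supset\eta)=\prod_{i=1}^d\frac{(2L-w_i)_+-(L-w_i)_+}{L}.
\]
This is $1$ for $\diam\eta\le L$ and $0$ for $\diam\eta>2dL$. For $F(\es)=0$ and finite $\xi$ put
\[
A_LF(\xi)=\int m_L(dS)F(\xi_S)=\sum_{\es\ne\eta\subset\xi}a_L(\eta)\hat F(\eta).
\]
Then $U-A_LU$ vanishes on sets of diameter at most $L$. Thus the expression
\[
D_x(U-A_LU)(\xi)=h(x,\xi)-\int_{S\ni x}m_L(dS)\,h(x,\xi_S)
\]
vanishes when $\xi$ is replaced by $\xi_{B_{L/2}(x)}$, and so its modulus is at most $(1+3^d)\kappa(L/2)$.

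Choose $2\le L_0<L_1<\dots$ such that, with $\ell_k=2dL_k$, we have $L_k\ge2\ell_{k-1}$ and $(1+3^d)\kappa(L_{k-1}/2)\le\e_k$ for $k\ge1$. The remainders $R_k=U-A_{L_{k-1}}U$ satisfy
\begin{equation}\label{R}
|R_k(\xi)-R_k(\xi')|\le\e_k|\xi\triangle\xi'|,\qquad R_k(\xi)=0\ \text{ if }\diam\xi\le L_{k-1}.
\end{equation}
Since $a_{L_k}a_{L_{k-1}}=a_{L_{k-1}}$, we have $A_{L_k}R_k=A_{L_k}U-A_{L_{k-1}}U$, and therefore
\begin{equation}\label{tele}
A_{L_0}U+\sum_{k=1}^KA_{L_k}R_k=U-R_{K+1}.
\end{equation}
The first term is the total energy of the potential $\Phi_0$ which is supported on singletons and given by
\[
\Phi_0(\{y\},\o)=\sum_{\eta\subset\o:\,\min\eta=y}a_{L_0}(\eta)\hat U(\eta).
\]
We now construct a potential $\Phi_k$ on $\O$ for each \emph{level} $k\ge1$. Put $N_k=2^{k+4}$, and abbreviate $N_k,\ell_k,\e_k,R_k,m_{L_k}$ by $N,\ell,\e,R,m$.

\medskip
{\bf Step 2: Distributing the energy among points.} Let $\o(y,r)=\{z\in\o:z>y,\ |z-y|\le r\}$. Call $y\in\o$ \emph{crowded} if $|\o(y,1)|\ge N$. Let $\o^\bullet$ be the set of crowded points and $\o^\circ=\o\sm\o^\bullet$. Their restrictions to $S$ are written $\o^\bullet_S$ and $\o^\circ_S$. A set of diameter at most $1$ contains at most $N$ points of $\o^\circ$, as the smallest of $N+1$ such points would be crowded.

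For finite $\xi$ put $p=\lceil|\xi|/(4N)\rceil$. Let $s(y,\xi)=R(\xi)/p$ if $y$ is one of the $p$ smallest points of $\xi$, and $s(y,\xi)=0$ otherwise. By \eqref{R}, $|s|\le4N\e$. For $y\in\o^\circ$ define
\[
e(y,\o)=\int m(dS)\,s(y,\o^\circ_S),\qquad\text{so that }|e(y,\o)|\le C_k\e.
\]
For $y\in\o^\bullet$ let $e^\pm(y,\o)$ be the masses of the positive and the negative part of the signed measure
\[
\one\{y=\min\o^\bullet_S\}\,[R(\o_S)-R(\o^\circ_S)]\,m(dS),
\]
and put $e=e^+-e^-$. For finite $\o$ we then have $\sum_{y\in\o}e(y,\o)=A_{L_k}R_k(\o)$.

For $y\in\o^\circ$ let $V(y)=\{z\in\o^\circ:z>y,\ 1<|z-y|\le\ell\}$ and $n(y)=|V(y)|$. Suppose that $s(y,\xi)\ne0$, where $\xi=\o^\circ_S$. If $|\xi|\le4N$, then $y=\min\xi$ and $\diam\xi>L_{k-1}$, so $V(y)$ contains a point at distance more than $L_{k-1}/2$ from $y$. If $|\xi|>4N$, then at least half of $\xi$ is larger than $y$, so $n(y)\ge|\xi|/2-N\ge|\xi|/4>N$. In both cases
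\begin{equation}\label{partners}
n(y)\ge|\o^\circ_S|/(4N).
\end{equation}

\medskip
{\bf Step 3: Distributing the energy among hyperedges.} We define $\Phi_k(\cdot,\o)$ on the hyperedges with smallest point $y$ in such a way that the values add up to $e(y,\o)$. There are three types of points, and all values not mentioned are zero.

(a) Let $y\in\o^\circ$ and $n(y)\le N$. Put the value $e(y,\o)$ on $\{y,z\}$, where $z$ is the smallest point of $V(y)$ with $|z-y|>L_{k-1}/2$. If there is no such point, then $e(y,\o)=0$ by Step~2.

(b) Let $y\in\o^\circ$ and $n(y)>N$. Let $\LL(y)$ consist of the sets $\{y\}\cup\tau$ with $\tau\subset V(y)$ and $|\tau|=k+1$. On these, use the values $f_{e(y,\o),\LL(y)}$.

(c) Let $y\in\o^\bullet$, and let $y_1<y_2<\dots$ be the points of $\o(y,1)$. Form the union of the sets $\{z\}\cup\o(z,1)$ over all crowded $z\in\{y\}\cup\o(y,\ell)$, and remove $y_1,\dots,y_{k-1}$. Call the result $T(y)$ and put $n=n(y)=|T(y)|-3$. Then $n\ge N-k-1\ge N/2\ge16$. The set $\{y\}\cup\o(y,\ell)$ has at most $n+k+2\le2n$ crowded points, so $e^\pm(y,\o)\le2\cdot3^dn\e\le n/8$.

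We use the hyperedges $\eta$ with $\{y,y_k,y_{k+1}\}\subset\eta\subset T(y)$. First give each of them the \emph{default value} $v_{|\eta|-3}$, where
\[
v_j=\frac{(-1)^j}{(j+2)(j+3)}=\int_0^1(-t)^jt(1-t)\,dt.
\]
The default values add up to $\int_0^1t(1-t)^{n+1}dt\le n^{-2}$. The hyperedges with $|T(y)\sm\eta|=3$ and those with $|T(y)\sm\eta|=4$ form two classes, each with at least $n^3/8$ members. One class has a negative default value $-q_+$ and the other a positive default value $q_-$, where $n^{-2}\le q_\pm\le2n^{-2}$. Set the first $\lfloor e^+/q_+\rfloor$ values of the negative class and the first $\lfloor e^-/q_-\rfloor$ values of the positive class to zero. Finally, redefine the value of $\eta=T(y)$ so that the total is $e(y,\o)$. This last value has modulus at most $6n^{-2}$.

\medskip
{\bf Step 4: The potential.} By construction, $\Phi_k$ is measurable and translation invariant. With $y=\min\eta$, the value $\Phi_k(\eta,\o)$ vanishes unless $\eta\subset B_{\ell_k+1}(y)$, and it depends only on $\o$ in this ball.

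A pair is used at level $k$ only if its length lies in $(L_{k-1}/2,\ell_k]$. This leaves at most two levels, which are consecutive. In a given $\o$, a hyperedge $\eta$ with at least three points is used by at most one level. Indeed, in case (b) it misses $\o(y,1)$ and has $k+2$ points, while in case (c) the smallest point of $\eta\cap\o(y,1)$ is $y_k$. So $\Phi=\sum_{k\ge0}\Phi_k$ is well defined.

If $k>|\eta|\ge3$, then level $k$ can use $\eta$ only in case (c) and with its default value. Whether it does so is decided by the points within distance $2$ of $\eta$. It follows that $\Phi$ has uniform finite horizon.

\medskip
{\bf Step 5: Strong summability.} Fix $\o\in\O$ and $\L\subset B_t$. At each level only finitely many $\eta\subset\o$ have a value which is not constant on the $\L$-variants of $\o$. We may thus assume that $k\ge t+2$ and $|\o_{B_{t+5}}|<N_k$. Only hyperedges whose smallest point $y$ lies in $B_{2\ell}$ are of concern. This ball is covered by $c$ sets of diameter at most $\ell$, and $|m|(S\cap B_{2\ell}\ne\es)\le c$.

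Let $\o'$ range over the $\L$-variants of $\o$. A point outside $B_{t+1}$ is crowded in $\o'$ if and only if it is crowded in $\o$, and $\o$ has no crowded point in $B_{t+4}$. Hence $\o^\bullet\subset\o'^\bullet$ and $\o'^\bullet\sm\o^\bullet\subset B_{t+1}$. Moreover, $\o^\circ\triangle\o'^\circ\subset B_{t+1}$, so by Step~2 this set has at most $b$ points, for an integer $b$ depending only on $d$ and $k$. For each type we bound the total modulus of the values at $\o$ which differ in at least one variant.

\smallskip
\emph{Type (c).} A point $y\in\o^\bullet$ is crowded in $\o'$, with the same $y_i$, and $T(y)$ avoids $B_{t+3}$. Suppose first that $\o'(y,\ell)$ contains a new crowded point $z$. Then $T(y)$ gains the more than $N$ points of $\{z\}\cup\o'(z,1)\subset B_{t+2}$. Consequently all hyperedges used by $y$ in $\o$ have their default values in $\o'$.

Suppose next that there is no such $z$. Then $T(y)$ is unchanged, and $y=\min\o'^\bullet_S$ implies $\o'^\bullet_S=\o^\bullet_S$. By \eqref{R},
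\[
e^\pm(y,\o')\le e^\pm(y,\o)+2b\e\,|m|(y=\min\o^\bullet_S).
\]
So, over all variants, the only nonzero values which can change are that of $T(y)$ and the first few nonzero values in each of the two classes. Their total modulus is at most $4b\e|m|(y=\min\o^\bullet_S)+10n(y)^{-2}$. In a set of diameter at most $\ell$, the $i$-th largest crowded point has $n(y)\ge\max(i,N)/2$. Summing over $y\in B_{2\ell}$ we obtain at most $C_k\e+c/N$.

\smallskip
\emph{Type (b).} The points $y\in B_{t+1}$ contribute at most $C_k\e$. Any other $y$ of this type belongs to $\o'^\circ$ for all variants. Put $\delta(y)=\sup_{\o'}|e(y,\o')-e(y,\o)|$. We claim that $y$ contributes at most
\begin{equation}\label{typeb}
c\,\delta(y)+C_k|e(y,\o)|/n(y).
\end{equation}
This is trivial if $e(y,\o)=0$ or $n=n(y)\le N+b$. Otherwise $y$ has type (b) in all variants. Let $J=|\LL(y)|=\binom n{k+1}\ge n$. In each variant at most $b\binom{n+b}{k}\le C_kJ/n$ members of $\LL(y)$ meet $B_{t+1}$, and the other members are common to all variants. At $\o$ the former have total modulus at most $C_k|e(y,\o)|/n$. For the latter we apply Lemma~\ref{lem:fill} with $\theta=\delta(y)/|e(y,\o)|+C_k/n$. This proves \eqref{typeb}.

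By \eqref{partners} and \eqref{R}, each box $S$ satisfies $\sum_y|s(y,\o^\circ_S)|/n(y)\le4N\e$. So the second terms in \eqref{typeb} add up to at most $C_k\e$.

For the first terms, fix $S$ and let $\xi=\o^\circ_S$ and $\xi'=\o'^\circ_S$. In passing from $\xi$ to $\xi'$, the number $p$ and the rank of $y\in\xi\cap\xi'$ each change by at most $b$. If $y$ has rank $i$ in $\xi$, it follows that
\[
|s(y,\xi')-s(y,\xi)|\le
\begin{cases}
(1+4N)b\e/p&\text{if }i<p-2b,\\
8N\e&\text{if }|i-p|\le2b,\\
0&\text{if }i>p+2b.
\end{cases}
\]
These bounds do not depend on the variant, and their sum over $i$ is at most $C_k\e$. Integrating over the boxes which meet $B_{2\ell}$ gives $\sum_y\delta(y)\le C_k\e$.

\smallskip
\emph{Pairs.} Let $y<z$ be points of $\o$ such that $\Phi_k(\{y,z\},\cdot)$ is not constant on the variants. Then $y\in B_{2\ell}$, and in some variant $y$ has type (a) and $z\in V(y)$. In $\o$ itself we therefore have $y\in\o^\circ$, $z\in V(y)$ and $n(y)\le N+b$. A set of diameter at most $\ell$ contains at most $2N+b$ such points $y$, as one sees by looking at the smallest of them. So there are at most $C_k$ such pairs. By Step~4, each of them satisfies $\sum_j|\Phi_j(\{y,z\},\o)|\le C_k(\e_{k-1}+\e_k+\e_{k+1})$.

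\smallskip
It remains to combine the levels. Every pair in $\EE_\L(\o)$ is non-constant at some level, and its whole value has just been counted. If $|\eta|\ge3$ and $\Phi_k(\eta,\cdot)$ is a nonzero constant on the variants, then no other level uses $\eta$ in any variant, so $\eta\notin\EE_\L(\o)$. Hence, up to finitely many terms, both $\|\Phi\|_{\L,\o}$ and $\sum_k\|\Phi_k\|_{\L,\o}$ are bounded by
\begin{equation}\label{total}
\sum_{k\ge2}\big(c2^{-k}+C_k(\e_{k-1}+\e_k+\e_{k+1})\big).
\end{equation}
We fix the sequence $(\e_k)$ so that this sum is finite.

\medskip
{\bf Step 6: Representation.} Let $x\in\o\in\O^*$. By Step~5, applied to $\o$ and $\o\sm x$, the double series $\sum_k\sum_\eta D_x\Phi_k(\eta,\o)$ converges absolutely. Its partial sum over $k\le K$ does not change if $\o$ is replaced by $\o_{B_r(x)}$ with $r$ large. By \eqref{tele} and \eqref{R}, this partial sum is within $\e_{K+1}+\kappa(r)$ of $h(x,\o)$. Letting $r$ and then $K$ tend to infinity gives \eqref{onepoint}.
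\end{proof}

Two comments on this proof are in order.
\begin{enumerate}
\item The bound \eqref{total} depends only on $d$, and the level from which it applies depends only on $\L$ and the number of points of $\o$ near $\L$. In this sense the convergence is uniform in the distant configuration, however dense that is.
\item We do not claim that $|\Phi|$ is summable over all hyperedges whose horizon meets $\L$. That would be the analogue of the lattice statement disproved in \cite{BGMMT}.
\end{enumerate}

In the next proof, measurability comes from the first reflection theorem \cite[Theorem 35.10]{Ke}, which reads as follows. Let $X$ be a standard Borel space and $\mathcal A$ a family of subsets of $X$. Suppose that $\{z:G_z\in\mathcal A\}$ is coanalytic for every standard Borel space $Z$ and every coanalytic $G\subset Z\times X$, where $G_z$ is the section at $z$. Then every coanalytic member of $\mathcal A$ has a Borel subset in $\mathcal A$.

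\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Clearly (ii) implies (i). Given (i), put $u=\sum_\eta(D_x\Phi(\eta,\o))_+$ and $v=\sum_\eta(D_x\Phi(\eta,\o))_-$. By the finite horizon, these are sums of nonnegative locally constant functions of $\o$, so they are lower semicontinuous. They are finite and measurable, and \eqref{onepoint} gives (iii). Now assume (iii).

\medskip
{\bf Step 1: Local approximation.} We construct measurable real functions $h_n(x,\o)$, depending only on $x$ and $\o_{B_n}$, such that for $x\in\o\in\O^*$,
\begin{equation}\label{BV}
h_n(x,\o)\to h(x,\o),\qquad\sum_n|h_{n+1}(x,\o)-h_n(x,\o)|<\infty.
\end{equation}
It suffices to do this for $u$ in place of $h$. For rational $q$, let $G_q$ be the set of triples $(n,x,\xi)$ such that $u(x,\o)>q$ whenever $x\in\o\in\O^*$ and $\o_{B_n}=\xi$. This set is coanalytic. By semicontinuity, $G=G_q$ has the property that
\[
\text{for all }x\in\o\in\O^*\text{ with }u(x,\o)>q\text{ there is }n\text{ with }(n,x,\o_{B_n})\in G.
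\]
This property involves only a countable union and a universal quantifier over a Borel set, so the reflection theorem applies. It yields a Borel set $G'_q\subset G_q$ with the same property.

Enumerate the rationals. Let $u_n(x,\o)$ be the largest $q$ among the first $n$ of them such that $(j,x,\o_{B_j})\in G'_q$ for some $j\le n$, and let $u_n(x,\o)=0$ if there is none. For $x\in\o\in\O^*$ this sequence is eventually nondecreasing and tends to $u(x,\o)$, which proves \eqref{BV}.

\medskip
{\bf Step 2: The potential.} Following \cite{Ko74,JK}, we order points by their distance to the origin, breaking ties lexicographically. Each $y\in\o$ then has finitely many predecessors in $\o$. Let $\o^y$ be the configuration obtained by deleting them.

For a nonempty finite $\eta$ with least point $y$, let $\eta^-$ be $\eta$ without its greatest point. Put $n(\es)=0$. Recursively, let $n(\eta)$ be the least $n>n(\eta^-)$ such that $\eta\subset B_n$ and, in case $\eta\in\O^*$, also $|h(y,\eta)-h_n(y,\eta)|\le2^{-|\eta|}$. For $\eta\subset\o$ define
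\[
F(\eta,\o)=h_{n(\eta)}(y,\o^y)+\one\{\eta\in\O^*\}\big(h(y,\eta)-h_{n(\eta)}(y,\eta)\big),\qquad F(\es,\o)=0.
\]
Let $\Phi(\eta,\o)=F(\eta,\o)-F(\eta^-,\o)$ if $\eta$ consists of consecutive points of $\o$, and $\Phi(\eta,\o)=0$ otherwise. This potential has horizon $B_{n(\eta)}$.

Let $y\in\o\in\O^*$. The hyperedges used with least point $y$ are the initial segments of $\o^y$, and their values telescope. Since $n(\cdot)$ increases along them, \eqref{BV} gives
\[
\sum_{\eta:\,\min\eta=y}\Phi(\eta,\o)=h(y,\o^y),
\]
with absolute convergence. This includes the case of finite $\o^y$, where $F(\o^y,\o)=h(y,\o^y)$.

If $\L\subset B_r$, then no hyperedge with least point outside $B_r$ belongs to $\EE_\L(\o)$. So $\Phi$ is strongly summable. The values of the remaining hyperedges add up to $\sum_{y\in\o_{B_r}}h(y,\o^y)=H_{B_r}(\o)$. Subtracting the same sum for $\o_{\L^c}$ gives $H_\L(\o)$ by \eqref{cocycle}, so $\Phi$ represents $\rho$.
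\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the first case take $u=h$ and $v=0$. In the second, choose $r_n\ge n$ such that $|h(x,\o_{B_{r_n}})-h(x,\o)|\le2^{-n}$ for $x\in\o_{B_n}$ and $\o$ in the first $n$ sets. Telescoping writes $h$ as an absolutely convergent series of local functions. Let $u$ and $v$ be the sums of their positive and negative parts.
\end{proof}

For Theorem~\ref{thm:as} we divide space into large cells around rare patterns of the configuration. Voronoi constructions of this kind are familiar from factors of point processes, see \cite{HP}. The use of conditional expectations in place of continuity is in the spirit of \cite{Ku}.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
A stationary point process is almost surely empty or infinite. Conditioning on the latter event preserves \eqref{GNZ}, so we assume that $\o$ is infinite. By \eqref{GNZ}, almost surely all pairs in $\o$ have different lengths. For translation-invariant $f$ write $\langle f\rangle=\int P(d\o)\int_{[0,1]^d\times E}\mu(dx)f(x,\o)$. Then $\langle\lambda\rangle$ is the intensity, which is finite.

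\medskip
{\bf Step 1: Cells.} Let $I$ be a bounded Borel set of lengths, and let $L\ge s>0$. A \emph{link} is a pair in $\o$ with length in $I$. An \emph{anchor} is a link whose midpoint has distance more than $s$ from the midpoints of all other links. The \emph{cell} $\Gamma$ of an anchor with midpoint $z$ is the open Voronoi cell of $z$ among the midpoints of anchors, intersected with the open ball of radius $L$ around $z$. Call $x$ \emph{good} for $\o$ if $B_r(x)$ lies in a cell and no link of $\o\cup x$ has an endpoint in $B_r(x)$. We claim that for all $K,r,\e>0$ there are $I\subset(K,\infty)$, $s$ and $L$ such that
\begin{equation}\label{good}
P(0\text{ is not good})\le5\e.
\end{equation}

Choose $s>2r$ with $1-(1-2r/s)^d\le\e$. Call pairs with length in $(K,K']$ candidates. For suitable $K'$ and $n$, with probability at least $1-\e$ there is a candidate such that at most $n$ other candidates have midpoints within distance $s$ of its midpoint. By stationarity there are then almost surely infinitely many such candidates.

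Divide $(K,K']$ into $M$ equal intervals and include each of them in $I$ independently with probability $p\in(0,1)$. For small $p$, uniformly in $M$, the probability that a link of $\o\cup\{0\}$ has an endpoint in $B_r$ is at most $\e$. Now take any finite number of the candidates just described, with midpoints more than $2s$ apart. Since lengths are distinct, for large $M$ they are anchors independently, each with probability at least $p(1-p)^n$. So for large $M$ there is an anchor with probability at least $1-2\e$. By Fubini's theorem we can fix a deterministic $I$ for which the two failure probabilities add up to at most $3\e$.

Take $L$ so large that the event that anchors exist but $0$ lies in no cell has probability at most $\e$. A cell $\Gamma$ is convex and contains the open ball of radius $s/2$ around $z$. Hence $B_r(x)\subset\Gamma$ for $x\in z+(1-2r/s)(\Gamma-z)$, which is all but a fraction $\e$ of $\Gamma$. By stationarity, \eqref{good} follows.

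\medskip
{\bf Step 2: The induction.} We construct translation-invariant potentials $\Phi_1,\Phi_2,\dots$, each of finite range, supported on pairs with lengths in disjoint bounded intervals that move out to infinity. Put $h_k(x,\o)=\sum_{j\le k}\sum_\eta D_x\Phi_j(\eta,\o)$ and $h_0=0$. We shall arrange that, except for a set of points $x\in\o$ of intensity at most $9\cdot2^{-k}$,
\begin{equation}\label{induct}
|h_k(x,\o)+\log\lambda(x,\o\sm x)|\le2^{-k},\quad\text{and }D_x\Phi_k(\eta,\o)\ne0\text{ for at most one }\eta.
\end{equation}

This will prove the theorem. The sum $\Phi=\sum_k\Phi_k$ has uniform finite horizon, as the length of a pair determines its level. By the Borel--Cantelli lemma, almost surely every $x\in\o$ satisfies \eqref{induct} for all large $k$. For such $k$ we get $\sum_\eta|D_x\Phi_k(\eta,\o)|=|h_k-h_{k-1}|\le3\cdot2^{-k}$, and the first assertion follows. By \eqref{GNZ}, a property which holds almost surely for $\o$ also holds almost surely after any deletion of finitely many points. This gives the domain in the second assertion.

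\medskip
{\bf Step 3: The energy of a cell.} Suppose that $\Phi_1,\dots,\Phi_{k-1}$ are given and use only lengths up to some $K\ge k$. For finite $\xi$ put $W(\xi)=\sum_{j<k}\sum_\eta\Phi_j(\eta,\xi)$, and let $\delta=4^{-k}$. By martingale convergence there are $r$ and a bounded translation-invariant $g(x,\o)$, depending only on $x$ and $\o_{B_r(x)}$, with $\langle|\lambda-g|\rangle\le\delta$. Enlarge $r$ so that $h_{k-1}(x,\o)$ also depends only on $x$ and $\o_{B_r(x)}$. By Step~1 we can choose the cells so that
\begin{equation}\label{bad}
\big\langle(\lambda+\|g\|_\infty)\one\{x\text{ is not good}\}\big\rangle\le\delta.
\end{equation}

For an anchor $\eta$ with cell $\Gamma$, let $\xi$ be the set of points of $\o_\Gamma$ which belong to no link. We describe $\Gamma$, $\xi$ and points $x\in\Gamma$ relative to the midpoint $z$ of $\eta$, encoding $\Gamma$ by the midpoints of anchors in $B_{2L}(z)$. Define finite measures $Q$ and $\mathsf m$ by
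\[
Qf=\int P(d\o)\sum_{\eta:\,z\in[0,1]^d}f(\Gamma,\xi),\qquad
\mathsf mf=\int P(d\o)\sum_{\eta:\,z\in[0,1]^d}\int_{\Gamma\times E}\mu(dx)f(x,\o),
\]
where the sums run over anchors. Since cells are disjoint, stationarity gives $\mathsf mf=\langle f\one\{x\text{ lies in a cell}\}\rangle$ for invariant $f\ge0$.

Put $\lambda'=\lambda\one\{x\text{ is in no link of }\o\cup x\}$, and let $\bar\lambda(\Gamma,\xi,x)$ be the conditional expectation of $\lambda'$ under $\mathsf m$ given $(\Gamma,\xi,x)$. Adding a point which creates no link leaves anchors and cells unchanged. Therefore \eqref{GNZ} yields
\[
\int dQ\sum_{x\in\xi}f(\Gamma,\xi\sm x,x)=\int dQ\int_{\Gamma\times E}\mu(dx)\,\bar\lambda(\Gamma,\xi,x)f(\Gamma,\xi,x).
\]
By induction on $|\xi|$, this shows that $Q$ has a density $j(\Gamma,\xi)$ with respect to $Q(d\Gamma)\PP_\Gamma(d\xi)$. The Mecke formula then gives $j(\Gamma,\xi\cup x)=\bar\lambda(\Gamma,\xi,x)j(\Gamma,\xi)$ almost everywhere. In particular this identity holds, with both sides positive, $\lambda'\mathsf m$-almost everywhere. Define
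\[
\Phi_k(\eta,\o)=-\log j(\Gamma,\xi)-W(\xi)
\]
if $\eta$ is an anchor and $j(\Gamma,\xi)>0$, and $\Phi_k(\eta,\o)=0$ otherwise. This potential is invariant and has finite range.

\medskip
{\bf Step 4: The error.} If $x$ is good for $\o$, then $\xi$ and $\o$ agree on $B_r(x)$, and adding $x$ affects only the anchor of its cell. Up to a $\lambda'\mathsf m$-null set, it follows that $h_k(x,\o\cup x)=-\log\bar\lambda(\Gamma,\xi,x)$.

For good $x$ we also have $\lambda'=\lambda$ and $g(x,\xi)=g(x,\o)$. So \eqref{bad} gives $\mathsf m|\lambda'-g(x,\xi)|\le2\delta$. As conditional expectation is a contraction, $\mathsf m|\lambda'-\bar\lambda|\le4\delta$. Where $|\log\bar\lambda-\log\lambda'|>2^{-k}$, we have $\lambda'\le2^{k+1}|\lambda'-\bar\lambda|$, so this set has $\lambda'\mathsf m$-measure at most $2^{k+3}\delta$. By \eqref{GNZ} and \eqref{bad}, the points violating \eqref{induct} have intensity at most $(2^{k+3}+1)\delta\le9\cdot2^{-k}$.
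\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Let $\L\subset B_t$. The $k$-th term of $U$ contributes at most $2^{-k}\Leb(B_{t+k})$ to $|H_\L|$, and this contribution depends only on $\o_{B_{t+2k}}$. Hence $H_\L$, and with it $\log\rho_\L$, is vacuum uniformly quasilocal with an exponential rate. From $\one\{n\text{ is odd}\}=\sum_{j\ge1}\binom nj(-2)^{j-1}$ we get
\[
\hat U(\eta)=(-2)^{|\eta|-1}\sum_{k\ge1}2^{-k}\Leb\{z:\eta\subset B_k(z)\}.
\]
For $\eta_k=\{0,e_1,\dots,(k-1)e_1\}$, the $k$-th term shows that $|\hat U(\eta_k)|\ge\Leb(B_1)/2$. All $\eta_k$ contain the origin and lie in the configuration $\N_0e_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Only clusters within distance $1$ of $\L$ contribute to $U(\o_\D)-U(\o_{\D\sm\L})$. Their number is bounded in terms of $\L$, and $0\le f\le1$. As $\D\uparrow\R^d$, the connections between the finitely many points near $\L$ stabilize, and so does $g_k\wedge4^k$ for each $k$ and each of their clusters. Hence $H_\L$ exists and is bounded and vacuum quasilocal. By bounded convergence, $\rho_\L$ is vacuum quasilocal as well.

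Let $X$ be the set of configurations with positions $\N_0e_1$ in which the point $x$ at the origin is the only one with mark $0$. In the local topology $X$ is homeomorphic to $\N^\N$, and $h(x,\o)=f(\o)$ on $X$. If there were a representation, Theorem~\ref{thm:iff} would give $f=u-v$ on $X$ with finite lower semicontinuous $u$ and $v$. By Baire's theorem, $u+v$ is bounded above on some cylinder of $X$.

Fix $\o^0$ in this cylinder with all but finitely many marks equal to $1$, and let $k$ exceed all its marks. For $0\le i<4^k$, obtain $\o^{i+1}$ from $\o^i$ by changing one mark from $1$ to $k$. We do this so far out that we stay in the cylinder and neither $u$ nor $v$ decreases by more than $2^{-k-2}$. Since $|f(\o^{i+1})-f(\o^i)|=2^{-k}$, each step increases $u+v$ by at least $2^{-k-1}$. At the end $u+v$ exceeds its value at $\o^0$ by at least $2^{k-1}$, which is impossible for large $k$.
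\end{proof}

Two questions are left open. We do not know whether a translation-invariant pre-modification which is continuous in the local topology, but not uniformly so, always has an invariant representation on its whole domain. Nor do we know whether the potential in Theorem~\ref{thm:as} can be taken strongly summable.

\begin{thebibliography}{BGMMT21}

\bibitem[BGMMT21]{BGMMT}
S.~Barbieri, R.~G\'omez, B.~Marcus, T.~Meyerovitch and S.~Taati.
Gibbsian representations of continuous specifications: the theorems of Kozlov and Sullivan revisited.
\emph{Comm. Math. Phys.} 382 (2021), 1111--1164.

\bibitem[DDG12]{DDG}
D.~Dereudre, R.~Drouilhet and H.-O.~Georgii.
Existence of Gibbsian point processes with geometry-dependent interactions.
\emph{Probab. Theory Related Fields} 153 (2012), 643--670.

\bibitem[HP03]{HP}
A.~E.~Holroyd and Y.~Peres.
Trees and matchings from point processes.
\emph{Electron. Comm. Probab.} 8 (2003), 17--27.

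\bibitem[JK21]{JK}
B.~Jahnel and C.~K\"ulske.
Gibbsian representation for point processes via hyperedge potentials.
\emph{J. Theoret. Probab.} 34 (2021), 391--417. Statements and numbering refer to arXiv:1707.05991.

\bibitem[Kec95]{Ke}
A.~S.~Kechris.
\emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Koz74]{Ko74}
O.~K.~Kozlov.
Gibbs description of a system of random variables.
\emph{Problemy Peredachi Informatsii} 10 (1974), no.~3, 94--103.

\bibitem[Koz76]{Ko76}
O.~K.~Kozlov.
Gibbsian description of point random fields.
\emph{Teor. Veroyatnost. i Primenen.} 21 (1976), 348--365.

\bibitem[K\"ul01]{Ku}
C.~K\"ulske.
Weakly Gibbsian representations for joint measures of quenched lattice spin models.
\emph{Probab. Theory Related Fields} 119 (2001), 1--30.

\bibitem[NZ79]{NZ}
X.~X.~Nguyen and H.~Zessin.
Integral and differential characterizations of the Gibbs process.
\emph{Math. Nachr.} 88 (1979), 105--115.

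\bibitem[Sie21]{Si}
W.~Sierpi\'nski.
Sur les fonctions d\'eveloppables en s\'eries absolument convergentes de fonctions continues.
\emph{Fund. Math.} 2 (1921), 15--27.

\bibitem[Sul73]{Su}
W.~G.~Sullivan.
Potentials for almost Markovian random fields.
\emph{Comm. Math. Phys.} 33 (1973), 61--74.

\end{thebibliography}

\end{document}
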